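\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\pD}{{}^{p}\mathrm{D}}
\DeclareMathOperator{\Map}{Map}
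\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Higgs}{Higgs}
\newcommand{\git}{/\!\!/}

\title{Elliptic dimensional reduction in DT theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Dimensional reduction computes the BPS sheaves of the shifted tangent stack and of the loop stack of a $0$-shifted symplectic stack. We settle the third case, that of the elliptic loop stack, for quotient stacks with a good quotient. The BPS sheaf is assembled from two-dimensional BPS sheaves indexed by commuting pairs of automorphisms of finite order. The proof works for abelian varieties in place of elliptic curves. We apply it to sheaves on $K3\times E$ and to Vafa--Witten pairs on $E\times C$. For every semisimple group $G$, we also give a basis of the BPS cohomology of semistable $G$-bundles with vanishing rational Chern classes on any abelian threefold.
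\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An oriented $(-1)$-shifted symplectic stack $\cX$ carries a perverse sheaf $\varphi_{\cX}$, the DT sheaf \cite{BBBJ}. Suppose that $\pi\colon\cX\to M$ is a good moduli space. Under a symmetry hypothesis, the integrality theorems of \cite{BDIKP,HK} build $\pi_*\varphi_{\cX}$ out of smaller objects, the BPS sheaves of $\cX$ and of its stacks of graded points. In this paper we compute BPS sheaves for stacks of maps out of an elliptic curve, and more generally out of an abelian variety.

\subsection{Additive, multiplicative and elliptic}
A symplectic surface $\Sigma$ has three Calabi--Yau thickenings by a one-dimensional group:
\[
\Sigma\times\mathbb{G}_a,\qquad \Sigma\times\mathbb{G}_m,\qquad \Sigma\times E .
\]
Accordingly, a $0$-shifted symplectic stack $Y$ gives three $(-1)$-shifted symplectic stacks: the shifted tangent $\T[-1]Y$, the loop stack $\Map(S^1,Y)$, and the elliptic loop stack $\cL_EY\subset\Map(E,Y)$. The last one parametrises the maps that are semistable of degree zero and constant in the good moduli space.

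The additive case is governed by Kinjo's theorem \cite{Kin22}, and leads to the two-dimensional BPS sheaf $\BPS_Y$ of \cite[Theorem 7.2.15]{BDIKP}. The multiplicative case was solved by Kinjo \cite{Kin25} and, for several linear moduli problems, by Kaubrys \cite{Kau25}. This leaves the only case in which the threefold can be compact.

\medskip
\noindent\textbf{Question.} Can the BPS sheaf of $\cL_EY$ be computed from two-dimensional BPS sheaves?
\medskip

We answer this in the following generality. The question is the case $d=1$.

\begin{assume}\label{standing}
$A$ is a complex abelian variety of dimension $d$ with a holomorphic volume form. $Y$ is a derived Artin stack, locally of finite presentation, with a $(d-1)$-shifted symplectic form $\omega$. Its truncation is $[Z/G]$, where $G$ is reductive and $Z$ is a separated scheme of finite type with a good quotient $Z\to M$. Finally, $T\subset G$ is a central torus, of dimension $c\geq0$, which acts trivially on $Z$.
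\end{assume}

Write $A^\vee$ for the dual abelian variety and $U=\HH^1(A,\cO_A)^\vee$, viewed as a vector group. We define $\cL_AY$ in Section \ref{sec:loops}. Its additive counterpart is $\cT_UY=\Map(\B\widehat U,Y)$, which is $\T[-1]Y$ when $d=1$.

\subsection{Exponential map}
A finitely generated subgroup $\Lambda\subset A^\vee$ is the character group of a diagonalisable group $S_\Lambda$. A homomorphism $\rho\colon S_\Lambda\to G$ selects an open and closed substack $Y^\rho\subset\Map(\B S_\Lambda,Y)$, again $(d-1)$-shifted symplectic. Let $M^\rho$ be its good moduli space.

\begin{thm}[= Theorem \ref{thm:exp}]
Fix an orientation of $\cL_AY$. For each $\rho$ there is an exponential map $\exp_\rho$ which identifies a saturated analytic neighbourhood of the zero section of $t_0\cT_UY^\rho$ with a saturated analytic open substack of $t_0\cL_AY$. These substacks cover $t_0\cL_AY$. The maps preserve d-critical structures, and
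\[
\exp_\rho^*\varphi_{\cL_AY}\cong\varphi_{\cT_UY^\rho}\otimes\ell_\rho
\]
for a sign local system $\ell_\rho$ on $Y^\rho$.
\end{thm}

Here a sign local system is a rank one local system with structure group $\{\pm1\}$. The system $\ell_\rho$ records the choice of orientation.

\subsection{Elliptic dimensional reduction}
Put $\BPS_{\cL_AY}=\pH^c(\pi_*\varphi_{\cL_AY})$. The abelian variety $A^\vee_T=\Hom(X^*(T),A^\vee)$ acts on $t_0\cL_AY$. Translating the zero section gives a finite map $j_\rho$ from $A_T^\vee\times M^\rho$ to the good moduli space of $\cL_AY$.

\begin{thm}[= Theorem \ref{thm:main}]
The sheaf $\BPS_{\cL_AY}$ is supported on finitely many of the images of the maps $j_\rho$, where $\rho$ has finite image. On each connected component,
\[
j_\rho^*\BPS_{\cL_AY}\cong\kappa[dc]\boxtimes\BPS_{Y^\rho,\ell_\rho}
\]
for a sign local system $\kappa$ on $A^\vee_T$. If $T=1$, then
\[
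\BPS_{\cL_AY}\cong\bigoplus_{\rho}j_{\rho*}\BPS_{Y^\rho,\ell_\rho},
\]
where $\rho$ runs over conjugacy classes of commuting $2d$-tuples of elements of finite order.
\end{thm}

For $d=1$ and trivial $\ell_\rho$, the sheaves on the right are two-dimensional BPS sheaves. We work out two cases: sheaves on $\Sigma\times E$ with arbitrary Mukai vector pulled back from $\Sigma$ (Corollary \ref{cor:k3}), and Vafa--Witten pairs on $E\times C$ with arbitrary semisimple gauge group (Corollary \ref{cor:vw}).

\subsection{Principal bundles on abelian threefolds}
Let $\mathsf G$ be a connected semisimple group. Let $\mathsf D_k(\mathsf G)$ be the set of conjugacy classes of tuples $(s_1,\dots,s_k,e)$ such that the $s_i\in\mathsf G$ commute and have finite order, $e$ is a nilpotent element of the Lie algebra fixed by all $s_i$, and the centraliser of the tuple contains no nontrivial torus.

\begin{thm}[= Theorem \ref{thm:threefold}]
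On any abelian threefold, the stack of semistable $\mathsf G$-bundles with vanishing rational Chern classes admits an orientation with trivial underlying line bundle. For such an orientation the BPS sheaf has finite support, and its cohomology has a basis indexed by $\mathsf D_6(\mathsf G)$. For Vafa--Witten pairs on an abelian surface, with the canonical orientation, the same holds with $\mathsf D_4(\mathsf G)$.
\end{thm}

\subsection{Scope}
We treat only the open substack $\cL_AY$ of $\Map(A,Y)$. For Vafa--Witten theory this means instanton number zero. For $K3\times E$ it excludes curve classes with nonzero components along both factors. In the general theorem an orientation is part of the data.

\subsection{Relation to other work}
The shape of Theorem \ref{thm:main} is that of Kinjo's orbifold-type formula \cite{Kin25}, with tuples of automorphisms in place of single ones. To compare d-critical structures we use a technique of Kaubrys \cite{Kau24,Kau25}: an analytic exponential is tested on formal neighbourhoods, where the AKSZ construction can be applied to a cospan of sources. The formal exponential is due to Ben-Zvi and Nadler \cite{BZN}.

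Describing elliptic objects locally through fixed loci goes back to Grojnowski \cite{Gro}. Charts of this kind for bundles on an elliptic curve appear in \cite{LN,FGL}, and elliptic loop stacks are studied in \cite{ST,BK}. The perverse bound of Lemma \ref{lem:bound}, and its use to restrict supports, follow \cite{BDIKP}. Distinguished nilpotent orbits were proposed as labels of bound states by Kac and Smilga \cite{KS}. The related problem on the real $3$-torus is studied in \cite{HW,Kau24}. To our knowledge, the comparison of DT sheaves on $\cL_AY$ and the resulting formulas are new.

\section{Shifted symplectic structures and DT sheaves}
We work over $\C$, with rational coefficients. Good moduli spaces and constructible sheaves always refer to classical truncations.

\subsection{AKSZ construction}\label{sec:aksz}
Let $C$ be an $\cO$-compact stack with a map $[C]\colon\mathrm R\Gamma(C,\cO)\to\C[-d]$. For $g\colon B\times C\to Y$ there is a closed $2$-form $\int_Cg^*\omega$ of degree $-1$ on $B$. This construction is natural in $B$ and $Y$, and in maps $C'\to C$ compatible with $[C']$ and $[C]$. For a product of two sources it can be computed in two steps. If $[C]$ is an orientation, it makes $\Map(C,Y)$ symplectic. See \cite[Theorem 2.5]{PTVV} and \cite{CHS}.

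We use the sources $A$, $\B\widehat U$ and $\B(S\times U)$, with $S$ diagonalisable. The last two are $\cO$-compact, because their cohomology is computed by a Koszul complex and by $S$-invariants. All three have $\HH^*(C,\cO)=\bigwedge^* U^\vee$.

\subsection{D-critical structures}\label{sec:dcrit}
Let $X$ be a scheme or analytic space, cut out of a smooth $X'$ by an ideal $I$. Joyce's sheaf $\cS^0_X$ is a subsheaf of $\cO_{X'}/I^2$, and it has pullbacks $f^\star$ along all morphisms \cite{Joy}. We need three facts.

\begin{enumerate}
\item[(D1)] The truncation of a $(-1)$-shifted symplectic stack $(\cX,\omega_{\cX})$ has a d-critical structure $s\in\Gamma(\cS^0)$, with canonical bundle $\det\mathbb L_{\cX}$ on the reduced stack \cite[Theorem 3.18]{BBBJ}. For a map $b$ from a finite type scheme, $b^\star s$ depends only on the homotopy class of $b^*\omega_{\cX}$; see \cite[Section 3]{KPS} and \cite[Section 4]{Kau25}.
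\item[(D2)] A germ of $\cS^0_X$ at $x$ vanishes if its pullback to every $\Spec\cO_{X,x}/\fm^k$ vanishes. Indeed, $\bigcap_k(I+\fm^k)^2=I^2$ in $\cO_{X',x}$ by Krull's theorem. This applies to analytic germs too.
\item[(D3)] An orientation is a square root of the canonical bundle. An oriented d-critical stack has a DT sheaf, which depends only on the analytification and is compatible with smooth pullback. Two orientations differ by a sign local system $\ell$, and their DT sheaves differ by tensoring with $\ell$. See \cite{BBDJS} and \cite[Theorem 4.8]{BBBJ}.
\end{enumerate}

\subsection{Shifted tangents}
For quasi-smooth $Y'$, the stack $\T^*[-1]Y'$ has a canonical orientation, with underlying line bundle pulled back from $\det\mathbb L_{Y'}$. Kinjo's theorem \cite{Kin22} states that
\begin{equation}\label{eq:dimred}
\mathrm{pr}_*\varphi_{\T^*[-1]Y'}\cong\mathbb D_{Y'}[-\operatorname{vdim}Y'],
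\end{equation}
where $\mathbb D_{Y'}$ is the dualising complex. The next lemma lets us use it for shifted tangents; compare the discussion in \cite[Section 8]{Kau25}.

\begin{lem}\label{lem:tangent}
Let $(Y',\omega')$ be $0$-shifted symplectic. Then $\T[-1]Y'=\Map(\B\widehat{\mathbb G}_a,Y')$, with its AKSZ form, is symplectically equivalent to $\T^*[-1]Y'$ over $Y'$.
\end{lem}
\begin{proof}
The Hodge-filtered de Rham complex of $\B\widehat{\mathbb G}_a$ is the Weil algebra. It is generated by $\eta$, of degree $1$ and filtration $0$, and by $d\eta$, of degree $2$ and filtration $1$. Its graded pieces are finite-dimensional, so the K\"unneth formula holds by \cite[Theorem 2.6]{CS}. On $\B\widehat{\mathbb G}_a\times\T[-1]Y'$ write
\[
\mathrm{ev}^*\omega'=\alpha_0+\eta\,\alpha+d\eta\,\beta+\cdots,\qquad \alpha\in F^2,\quad\beta\in F^1 .
\]
By definition $\alpha$ is the AKSZ form. Let $D$ be the total differential. The coefficient of $d\eta$ in $D(\mathrm{ev}^*\omega')=0$ gives $\alpha=-D\beta$. So $\alpha$ is minus the de Rham differential of the $1$-form $\bar\beta\in F^1/F^2$.

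The form $\bar\beta$ is the mixed component of the $2$-form underlying $\mathrm{ev}^*\omega'$. The derivative of $\mathrm{ev}$ along $\B\widehat{\mathbb G}_a$ is the tautological vector $x$. Hence $\bar\beta$ is a nonzero constant times $\omega'(x,d\,\mathrm{pr}(-))$, which is the pullback of the Liouville form under $x\mapsto\omega'(x,-)$. Rescaling the fibres removes the constant.
\end{proof}

Fix a splitting $U=U'\times\mathbb G_a$. For any $(d-1)$-shifted symplectic $Y'$ we obtain $\cT_UY'\cong\T^*[-1]\cT_{U'}Y'$. We always give $\cT_UY'$ the resulting canonical orientation.

\subsection{Good quotients}\label{sec:git}
Let $p\colon X\to X\git G$ be a good quotient. A subset of $X$ is \emph{saturated} if it is a preimage under $p$. In the analytic topology, $p$ sends closed invariant subsets to closed subsets, and the holomorphic functions on the quotient are the invariant holomorphic functions \cite{Nee85,Nee89}. We use two consequences.

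First, an invariant open set containing a closed orbit contains a saturated open neighbourhood of it. Second, an equivariant isomorphism of saturated analytic open sets induces an isomorphism of their images in the quotients.

\subsection{A perverse bound}
We need a local form of the bound in \cite[Section 7.2]{BDIKP}, so we include the argument.

\begin{lem}\label{lem:bound}
Let $\cX=[X/G]$ be an oriented d-critical stack with good quotient $\pi$. Let $\xi$ be a closed point with stabiliser $H$ and Zariski tangent space $V$. Suppose that $V$ is self-dual as a representation of $H^\circ$, and that a torus of dimension $r$ in $H$ acts trivially on $V$. Then $\pi_*\varphi_{\cX}\in\pD^{\geq r}$ near $\pi(\xi)$.
\end{lem}
\begin{proof}
By Luna's slice theorem we may assume that $X$ is affine, $G=H$ and $\xi$ is a fixed point. The complex for $H$ is a summand of a finite pushforward of the complex for $H^\circ$. So we may assume that $H$ is connected.

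After shrinking, embed $X$ equivariantly in a smooth affine $X'$ which is strongly \'etale over $V$. Lift $s$ to a function $f$ on $X'$, and make $f$ invariant by the Reynolds operator. The embedding has minimal dimension at $\xi$, so $X=\operatorname{Crit}f$ near $\xi$ by \cite[Proposition 2.7]{Joy}.

Every sign local system is trivial on a saturated analytic neighbourhood of $\xi$. Indeed, the connected group $H$ acts trivially on the fibre of the associated line bundle, which therefore has an invariant local generator. The square of this generator is an invariant unit, and has a local holomorphic square root on the quotient.

Let $p\colon[X'/H]\to X'\git H$ and $n=\dim[X'/H]$. Vanishing cycles are perverse exact and commute with $p_*$ \cite{Kin24,BDIKP}. By duality it remains to show that $p_!\Q[n]\in\pD^{\leq-r}$.

Take a closed orbit in $X'$, with stabiliser $H'$ and slice representation $N$. Let $T'\subset H'$ be a maximal torus. Then $\dim T'\geq r$. The weights of $T'$ on $N$ are symmetric, since $V\cong N\oplus\fh/\fh'$. By the Hilbert--Mumford criterion, the nullcone $\mathcal N\subset N$ is swept out by finitely many Borel-stable subspaces, each spanned by the weights positive on a cocharacter. Hence
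\[
2\dim\mathcal N\leq(\dim H'-\dim T')+(\dim N-\dim N^{T'}).
\]
The fibre of $p$ is $[\mathcal N/H']$, and $n=\dim N-\dim H'$. So the stalk of $p_!\Q[n]$ vanishes above degree
\[
2\dim[\mathcal N/H']-n\leq-\dim T'-\dim N^{T'}\leq-r-\dim N^{H'} .
\]
The Luna stratum through this point has dimension $\dim N^{H'}$, so the bound follows.
\end{proof}

\section{Elliptic loop stacks}\label{sec:loops}
Decomposing a faithful representation under $T$ embeds $G$ in a product $G'$ of general linear groups, in which $T$ is central. Replacing $(Z,G)$ by $(G'\times^GZ,G')$ changes neither the stack nor $M$. Until Section \ref{sec:examples} we therefore assume that
\[
G=\textstyle\prod_i\GL_{N_i}.
\]
We also cover $M$ by finitely many affine opens, and embed their preimages $Z_\alpha$ as closed invariant subschemes of representations $V_\alpha$.

\subsection{Homogeneous bundles}
A vector bundle on $A$ is homogeneous if it is an iterated extension of line bundles in $A^\vee$. The Fourier--Mukai transform $\Phi$ is an equivalence from finite length sheaves on $A^\vee$ to homogeneous bundles \cite{Muk}. It works in flat families and takes convolution to tensor product. The fibre of $\Phi(\mathcal F)$ at $0\in A$ is $\Gamma(\mathcal F)$. Since $\Phi(\cO_0)=\cO_A$, evaluation at $0$ identifies
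\begin{equation}\label{eq:sections}
\HH^0(A,\Phi(\mathcal F))=\{v\in\Gamma(\mathcal F):\fm_0v=0\},
\end{equation}
where $\fm_0$ is the ideal sheaf of $0\in A^\vee$. This also holds over any base.

Let $F$ be the scheme of $G$-bundles on $A$, framed at $0$, whose standard vector bundles are homogeneous. Equivalently, $F$ parametrises structures of finite length sheaf on $A^\vee$ on the spaces $\C^{N_i}$. Taking supports gives a $G$-invariant affine morphism
\[
F\longrightarrow\mathsf B=\textstyle\prod_i\Sym^{N_i}A^\vee .
\]
A point $P\in F$ makes every representation $V$ of $G$ into a finite length sheaf, whose transform is the associated bundle $V_P$.

A representation $V$ of $S_\Lambda\times U$ is a $\Lambda$-graded nilpotent $\Sym U$-module. So each weight space $V_\lambda$ is a sheaf on $U^\vee=\operatorname{Lie}A^\vee$ supported at the origin. The map $\exp\colon U^\vee\to A^\vee$ is a homomorphism. Therefore
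\begin{equation}\label{eq:q}
V\longmapsto\Phi\Big(\bigoplus_{\lambda\in\Lambda}(\lambda+\exp)_*V_\lambda\Big)
\end{equation}
is an exact tensor functor, and defines a map $q_\Lambda\colon A\to\B(S_\Lambda\times U)$.

\begin{lem}\label{lem:cospan}
Both maps in the cospan
\[
A\xrightarrow{\ q_\Lambda\ }\B(S_\Lambda\times U)\longleftarrow\B\widehat U
\]
induce isomorphisms on $\HH^*(-,\cO)$.
\end{lem}
\begin{proof}
All three algebras are exterior algebras on $\HH^1$. For the right-hand map the claim is clear from the Koszul complex. The functor \eqref{eq:q} is fully faithful, and its image is closed under extensions. So $q_\Lambda^*$ is an isomorphism on $\HH^1$.
\end{proof}

We use Lemma \ref{lem:cospan} to transport the class $[A]$ to the other two stacks. The resulting orientation of $\B\widehat U$ does not depend on $\Lambda$.

\subsection{A quotient presentation}
\begin{defn}
The stack $\cL_AY\subset\Map(A,Y)$ is the substack of maps whose $G$-bundle is homogeneous and whose composite to $M$ is constant.
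\end{defn}

Both conditions are open, the second by the rigidity lemma. So $\cL_AY$ is $(-1)$-shifted symplectic.

\begin{lem}\label{lem:quotient}
We have $t_0\cL_AY=[X/G]$ for a closed subscheme $X\subset F\times Z$. Over $Z_\alpha\subset V_\alpha$ it is defined by $\fm_0z=0$. In particular, there is a good quotient $\pi\colon[X/G]\to M_A$, and $M_A$ maps to $\mathsf B$.
\end{lem}
\begin{proof}
By the rigidity lemma, a family of maps in $\cL_AY$ factors through some $[Z_\alpha/G]$ locally on the base. By \eqref{eq:sections}, a section of $(V_\alpha)_P$ is a vector $z$ with $\fm_0z=0$.

The subscheme $Z_\alpha$ is the zero scheme of an equivariant polynomial map to another representation $V'$. A section of $V'_P$ vanishes if it vanishes at $0$. So our section lands in $Z_\alpha$ exactly when $z\in Z_\alpha$. Finally, $X\to\mathsf B\times M$ is affine and invariant, which gives the good quotient.
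\end{proof}

The proof also shows that the $\C$-points of $\cL_AY$ are exactly the maps which factor through some $q_\Lambda$. Hence $\cL_AY$ does not depend on the presentation of $t_0Y$.

\section{Exponential map}
\subsection{Fixed loci}
The stack $\Map(\B S_\Lambda,Y)$ is a disjoint union of stacks $Y^\rho$, indexed by conjugacy classes of homomorphisms $\rho\colon S_\Lambda\to G$. We have $t_0Y^\rho=[Z^\rho/G^\rho]$, where $Z^\rho$ is the fixed scheme and $G^\rho$ is the centraliser. The tangent complex of $Y^\rho$ is the $S_\Lambda$-invariant part of $\mathbb T_Y$. An invariant perfect pairing remains perfect on invariants, so the pullback of $\omega$ to $Y^\rho$ is symplectic.

Fix $\rho$ and put $L=G^\rho$. Then $t_0\cT_UY^\rho=[W/L]$, where
\[
W=\{(z,x)\in Z^\rho\times\Hom(U,\fl)\ :\ [x(U),x(U)]=0,\ x(U)\cdot z=0\}.
\]

\subsection{Construction}
For $(z,x)\in W$ and a representation $V$ of $G$, the map $x$ makes each weight space $V_\lambda$ into a finite length sheaf on $U^\vee$. Consider the sheaf
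\begin{equation}\label{eq:exp}
\bigoplus_{\lambda\in\Lambda}(\lambda+\exp)_*V_\lambda
\end{equation}
on $A^\vee$. Applied to the standard representations, this defines a point $P_\rho(x)\in F$ which depends holomorphically on $x$. Formula \eqref{eq:exp} respects tensor products, duals and direct summands. It therefore describes the sheaf attached to $P_\rho(x)$ for every $V$. We set
\[
\exp_\rho(z,x)=(P_\rho(x),z).
\]

Let $D\subset U^\vee$ be an open ball centred at $0$. Let $W_D\subset W$ be the locus where the joint spectrum of $x$ on the standard representations lies in $D$. Let $X_D\subset X$ be the locus where, for all $i$ and all weights $\lambda$ of $\C^{N_i}$, the sheaf $\C^{N_i}$ has length $\dim(\C^{N_i})_\lambda$ on $\lambda+\exp D$.

\begin{prop}\label{prop:chart}
For small $D$, the sets $W_D$ and $X_D$ are saturated and open, and $\exp_\rho$ induces an isomorphism of analytic spaces $G\times^LW_D\cong X_D$.
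\end{prop}
\begin{proof}
Choose $D$ so that $\exp$ is injective on $D$, and the sets $\lambda+\exp D$ are disjoint for distinct weights of the standard representations. The first claim is then clear.

A family of sheaves supported in these disjoint sets splits uniquely as a direct sum. The splitting of the underlying vector spaces is a point of $G/L$. Each summand is the pushforward of a unique family of sheaves on $D$. Hence the corresponding open subset of $F$ is
\[
G\times^L\{x\in\Hom(U,\fl)\text{ commuting, with spectrum in }D\}.
\]

It remains to compare the equations on $z$. There is an integer $k$, independent of $D$, such that the spectrum of $x$ on every $V_\alpha$ lies in $kD$. Shrink $D$ so that $\exp$ is injective on $kD$, and $0\notin\lambda+\exp(kD)$ for every nonzero weight $\lambda$ of every $V_\alpha$.

The summands of \eqref{eq:exp} with $\lambda\neq0$ are then supported away from $0$. On the summand with $\lambda=0$, the ideal $\fm_0$ pulls back to the ideal generated by $U$. So, over any analytic base, $\fm_0z=0$ holds if and only if $z$ has weight zero and $x(U)z=0$. These are the equations of $W$, and Lemma \ref{lem:quotient} finishes the proof.
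\end{proof}

Let $b_\rho\in\mathsf B$ be the support of $P_\rho(0)$. Every point of $\mathsf B$ has this form: take $\Lambda$ to be generated by the points occurring in it.

\begin{cor}\label{cor:closed}
The closed orbits of $X$ over $b_\rho$ are those of the points $\exp_\rho(z,0)$, where $z\in Z^\rho$ has closed $L$-orbit. The zero section identifies $M^\rho$ with the fibre of $M_A\to\mathsf B$ over $b_\rho$, up to nilpotents.
\end{cor}
\begin{proof}
By Proposition \ref{prop:chart}, the points over $b_\rho$ correspond to pairs $(z,x)$ with $x$ nilpotent. If such a pair has closed orbit, its stabiliser is reductive. The space $x(U)$ is central in the Lie algebra of the stabiliser, so it consists of semisimple elements. Hence $x=0$. The zero section is closed and invariant, so it induces a closed embedding of good quotients.
\end{proof}

\section{D-critical structures and orientations}
Write $s_A$ and $s_\rho$ for the d-critical structures of $\cL_AY$ and $\cT_UY^\rho$, and for their pullbacks to $X$ and $W$. Fix an orientation $o$ of $\cL_AY$.

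\subsection{Main comparison}
\begin{thm}\label{thm:exp}
There is a saturated open neighbourhood $W'\subset W_D$ of the zero section on which $\exp_\rho^\star s_A=s_\rho$. There is a sign local system $\ell_\rho$ on $Y^\rho$ such that, on $[W'/L]$,
\[
\exp_\rho^*\varphi_{\cL_AY}\cong\varphi_{\cT_UY^\rho}\otimes\ell_\rho .
\]
As $\rho$ varies, the images of the stacks $[W'/L]$ are saturated and cover $t_0\cL_AY$.
\end{thm}
\begin{proof}
Let $w=(z,0)\in W$ and $B_k=\Spec\cO_{W,w}/\fm^k$. Over $B_k$ the map $x$ is nilpotent. It therefore integrates to an algebraic homomorphism from $U$ to $L$, which fixes the tautological $B_k$-point of $Z^\rho$. Together with $\rho$ this gives
\[
g\colon B_k\times\B(S_\Lambda\times U)\longrightarrow Y.
\]

Restrict $g$ along the two maps of Lemma \ref{lem:cospan}. Comparing \eqref{eq:q} with \eqref{eq:exp}, the restriction to $B_k\times A$ is the family classified by $\exp_\rho|_{B_k}$. The restriction to $B_k\times\B\widehat U$ is classified by $B_k\to\cT_UY^\rho\to\cT_UY$. The form on $\cT_UY^\rho$ is pulled back from $\cT_UY$.

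By the naturality in Section \ref{sec:aksz}, both symplectic forms therefore pull back on $B_k$ to
\[
\int_{\B(S_\Lambda\times U)}g^*\omega .
\]
By (D1), the sections $\exp_\rho^\star s_A$ and $s_\rho$ agree on every $B_k$. By (D2), their analytic germs at $w$ agree. The locus where the germs agree is open and $L$-invariant. By Section \ref{sec:git} it contains a saturated open neighbourhood $W''$ of the zero section. Put
\[
W'=\{(z,x):(z,tx)\in W''\text{ for all }t\in[0,1]\}.
\]
This set is open and saturated, and it retracts equivariantly onto the zero section.

On $[W'/L]$, the orientation $\exp_\rho^*o$ differs from the canonical one by a sign local system. Because of the retraction, this system is the pullback of its restriction $\ell_\rho$ to the zero section. Now (D3) gives the isomorphism of DT sheaves. The images are saturated by Proposition \ref{prop:chart}, and they contain all closed points by Corollary \ref{cor:closed}.
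\end{proof}

By construction, the line bundle attached to $\ell_\rho$ is the ratio of the two orientation line bundles along the zero section.

\subsection{Translations}
The group $A_T^\vee$ acts on $X$ by tensoring the bundle $P$ with a $T$-bundle. This action commutes with $G$, so it descends to $M_A$. We denote the action maps by $a$.

\begin{lem}\label{lem:translation}
On each connected component of $\cL_AY$ there is a sign local system $\kappa$ on $A_T^\vee$ with $a^*\varphi_{\cL_AY}\cong\kappa\boxtimes\varphi_{\cL_AY}$.
\end{lem}
\begin{proof}
Fix $\rho$ and $t\in A_T^\vee$. After enlarging $\Lambda$, we may view $t$ as a homomorphism $S_\Lambda\to T$. The homomorphisms $\rho$ and $t\rho$ have the same $L$ and the same $W$, and $t\cdot\exp_\rho=\exp_{t\rho}$. Moreover $s_\rho=s_{t\rho}$, since both are pulled back along the same map $W\to\cT_UY$.

By Theorem \ref{thm:exp}, we have $t^\star s_A=s_A$ near every closed orbit, and hence everywhere. So $a^\star s_A$ and $\mathrm{pr}^\star s_A$ agree on every slice $\{t\}\times X$. Locally they are sections of $\cO_{A^\vee_T}\boxtimes(\cO_{X'}/I^2)$, and $A_T^\vee$ is reduced. Hence they are equal.

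The orientations $a^*o$ and $\mathrm{pr}^*o$ now differ by a sign local system which is trivial over $t=0$. On each connected component it is pulled back from $A_T^\vee$. We conclude by (D3).
\end{proof}

In particular, $\kappa$ is trivial for an orientation that is equivariant under translations.

\section{Elliptic dimensional reduction}
Let $\pi_\rho$ be the good moduli space map of $\cT_UY^\rho$, and let $0$ be the zero section on good moduli spaces. For a sign local system $\ell$ on $Y^\rho$ we put
\[
\BPS_{Y^\rho,\ell}=0^*\,\pH^c\big(\pi_{\rho*}(\varphi_{\cT_UY^\rho}\otimes\ell)\big)[-dc].
\]
We omit $\ell$ when it is trivial. For $d=1$ and trivial $\ell$, this is the two-dimensional BPS sheaf of \cite[Theorem 7.2.15]{BDIKP} on the components of central rank $c$. It is zero on the components of larger central rank.

Define $j_\rho\colon A_T^\vee\times M^\rho\to M_A$ by $(t,z)\mapsto t\cdot\exp_\rho(z,0)$. By Corollary \ref{cor:closed}, its image is the closed set lying over the orbit $A_T^\vee\cdot b_\rho$. On reduced spaces, $j_\rho$ is a Galois covering of its image, whose group is the finite stabiliser of $b_\rho$. Two such images are equal or disjoint.

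\begin{thm}[Elliptic dimensional reduction]\label{thm:main}
Under Assumption \ref{standing}, fix an orientation of $\cL_AY$.
\begin{enumerate}
\item We have $\pi_*\varphi_{\cL_AY}\in\pD^{\geq c}$.
\item The sheaf $\BPS_{\cL_AY}$ is supported on finitely many of the images of the maps $j_\rho$, where $\rho$ has finite image.
\item On each connected component of $A_T^\vee\times M^\rho$,
\[
j_\rho^*\BPS_{\cL_AY}\cong\kappa[dc]\boxtimes\BPS_{Y^\rho,\ell_\rho}.
\]
\item If $T=1$, then
\[
\BPS_{\cL_AY}\cong\bigoplus_\rho j_{\rho*}\BPS_{Y^\rho,\ell_\rho},
\]
where $\rho$ runs over conjugacy classes of homomorphisms $\pi_1(A)\to G$ with finite image. All but finitely many summands vanish.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\xi=\exp_\rho(z,0)$ be a closed point, with reductive stabiliser $H$. By Proposition \ref{prop:chart}, its Zariski tangent space is
\[
V=\HH^0(\mathbb T_{Y^\rho,z})\oplus(\fh\otimes U^\vee).
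\]
The symplectic form makes $\HH^0(\mathbb T_{Y^\rho,z})$ dual to $\HH^{1-d}(\mathbb T_{Y^\rho,z})$. So the first summand is self-dual for $d=1$, is $\fh^\vee$ for $d=2$, and is zero for $d\geq3$. In every case $V$ is self-dual.

The torus $T\cdot\rho(S_\Lambda)^\circ\subset H$ acts trivially on $W$, and hence on $V$. Lemma \ref{lem:bound} gives (1). It also shows that $\BPS_{\cL_AY}$ vanishes near $\pi(\xi)$ unless $\rho(S_\Lambda)^\circ\subset T$.

Suppose that this inclusion holds. Conjugate $\rho$ into the diagonal torus of $G$, and split that torus as $T\times T'$. The $T'$-component $\rho'$ of $\rho$ has finite image, and $b_\rho\in A_T^\vee\cdot b_{\rho'}$. So the support lies in the union of the images of the $j_{\rho'}$ with $\rho'$ of finite image.

This is a countable union of closed subvarieties. The support is Zariski closed, and each of its finitely many irreducible components lies in one member of the union. This proves (2).

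By Theorem \ref{thm:exp} and Section \ref{sec:git}, the map $\exp_\rho$ identifies analytic neighbourhoods of $M^\rho$ in the two good moduli spaces. The neighbourhoods upstairs are saturated, so it identifies $\pi_*\varphi_{\cL_AY}$ with $\pi_{\rho*}(\varphi_{\cT_UY^\rho}\otimes\ell_\rho)$ there. Taking $\pH^c$ and restricting gives
\[
\BPS_{\cL_AY}|_{M^\rho}\cong\BPS_{Y^\rho,\ell_\rho}[dc].
\]
Lemma \ref{lem:translation} and smooth base change give $a^*\BPS_{\cL_AY}\cong\kappa\boxtimes\BPS_{\cL_AY}$. Restricting this to $A^\vee_T\times M^\rho$ proves (3).

For (4), the maps $j_\rho$ are closed embeddings with disjoint images, indexed by the torsion points of $\mathsf B$. For $\Lambda=A^\vee[n]$, the Weil pairing identifies $S_\Lambda$ with $\pi_1(A)/n$. So (4) follows from (2) and (3).
\end{proof}

The disjoint union of the stacks $Y^\rho$ in (4) is $\bigcup_n\Map(\B(\pi_1(A)/n),Y)$. The right-hand side can therefore be computed in any presentation of $Y$.

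\section{BPS cohomology in examples}\label{sec:examples}
\subsection{Sheaves on \texorpdfstring{$\Sigma\times E$}{a product threefold}}
Let $\Sigma$ be a projective $K3$ or abelian surface. Let $\mathfrak M_v$ be the derived stack of Gieseker semistable sheaves with nonzero Mukai vector $v$, and let $M_v$ be its good moduli space. We do not assume that $v$ is primitive or that the polarisation is generic. The Quot scheme presentation satisfies Assumption \ref{standing}, with $G=\GL_N$ and $T$ the scalars.

The points of $\cL_E\mathfrak M_v$ are the sheaves on $\Sigma\times E$ which are iterated extensions of sheaves $F_i\boxtimes L_i$. Here $L_i\in E^\vee$, and the $F_i$ are semistable with the same reduced Hilbert polynomial and total Mukai vector $v$. This stack is orientable by \cite{JU}.

For the trivial $\rho$ we have $Y^\rho=\mathfrak M_v$. We twist the orientation by the pullback of $\ell_\rho$ under evaluation at $0\in E$, which makes this $\ell_\rho$ trivial.

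\begin{cor}\label{cor:k3}
Let $j$ be the closed embedding of $E^\vee\times M_v$ given by $(L,F)\mapsto F\boxtimes L$. On each connected component,
\[
\BPS_{\cL_E\mathfrak M_v}\cong j_*\big(\kappa[1]\boxtimes\BPS_{\mathfrak M_v}\big).
\]
\end{cor}
\begin{proof}
Suppose that $\rho$ has $k$ distinct weights on $\C^N$. The scheme $Z^\rho$ parametrises graded quotients, so the centre $\mathbb G_m^k$ of $G^\rho$ acts trivially on $W$. If $k\geq2$, Lemma \ref{lem:bound} shows that $\pH^1$ vanishes over $b_\rho$. Hence only the translates of the trivial $\rho$ contribute. For this $\rho$ the point $b_\rho=N[0]$ has trivial stabiliser in $E^\vee$. Now apply Theorem \ref{thm:main}(3).
\end{proof}

\subsection{Vafa--Witten pairs on \texorpdfstring{$E\times C$}{a product of curves}}
Let $C$ be a smooth projective curve and $\mathsf G$ a connected semisimple group. Take $T=1$ and $Y=\Higgs^{\mathrm{ss}}_{\mathsf G}(C)$, with its usual GIT presentation. Then $\cL_EY$ is open in $\T^*[-1]\Bun_{\mathsf G}(E\times C)$, and we orient it by $\det\mathbb L_{\Bun_{\mathsf G}(E\times C)}$. For a subgroup $H\subset\mathsf G$, call an $H$-Higgs bundle semistable if the induced $\mathsf G$-Higgs bundle is semistable.

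\begin{cor}\label{cor:vw}
We have
\[
\HH^*(\BPS_{\cL_EY})\cong\bigoplus_{(s_1,s_2)}\HH^*\big(\BPS_{\Higgs^{\mathrm{ss}}_{H}(C)}\big),\qquad H=Z_{\mathsf G}(s_1,s_2).
\]
The sum is over conjugacy classes of commuting pairs of finite order in $\mathsf G$, and all BPS sheaves are taken with $c=0$.
\end{cor}
\begin{proof}
The stacks $\Higgs^{\mathrm{ss}}_H(C)$ make up $\bigcup_n\Map(\B(\mathbb Z/n)^2,Y)$. By Theorem \ref{thm:main}(4), it suffices to show that $\ell_\rho$ is trivial.

Along the zero section, the orientation of $\cL_EY$ is the determinant of the cohomology along $E$ of a $\Lambda$-graded perfect complex. Only the weight zero part contributes, and its contributions to $\HH^0$ and $\HH^1$ cancel. The canonical orientation of $\T[-1]Y^\rho$ is $\det\mathbb L_{Y^\rho}$. This is trivial because $Y^\rho$ is open in a cotangent stack. So $\ell_\rho$ is the system of square roots of a holomorphic unit on $M^\rho$.

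The space $M^\rho$ is finite over $M$ by Luna's theorem on fixed loci. It is therefore proper over the Hitchin base, equivariantly for the contracting action of $\mathbb G_m$. Hence restriction to the fibre over $0$ is an isomorphism on $\HH^1(-,\mathbb Z/2)$. On this compact fibre the unit is locally constant, so $\ell_\rho$ is trivial.
\end{proof}

For $\mathsf G=\SL_n$, the centraliser of a noncentral pair is a proper Levi subgroup, and its term vanishes by Lemma \ref{lem:bound}. We obtain $n^2$ copies of the BPS cohomology of $\Higgs^{\mathrm{ss}}_{\SL_n}(C)$. For $\mathsf G=\Sp_{2n}$, only the centralisers $\prod_{i=1}^4\Sp_{2n_i}$ with $\sum n_i=n$ can contribute.

\subsection{Commuting triples}
Let $H$ be a reductive group, possibly disconnected, with a nondegenerate invariant symmetric form on $\fh$. Let $d=3$ and $c=0$. By Lemma \ref{lem:tangent}, we have $\cT_U\B H\cong\T^*[-1]\mathcal C_H$, where $\mathcal C_H$ is the derived stack of commuting pairs in $\fh$. The stack $\mathcal C_H$ has virtual dimension zero. The d-critical structure is that of the function $(x_3,[x_1,x_2])$ on $[\fh^3/H]$.

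\begin{prop}\label{prop:triples}
The sheaf $\pH^0(\pi_*\varphi_{\cT_U\B H})$ is supported at the origin. Its stalk has a basis indexed by the $H$-orbits of nilpotent elements $e\in\fh$ whose centraliser $H^e$ contains no nontrivial torus.
\end{prop}
\begin{proof}
Put $K=\pi_*\varphi_{\cT_U\B H}$. A closed point is a commuting semisimple triple. Its tangent space is $\fl^3$, where $\fl\subset\fh$ is its centraliser. If the triple is nonzero, then $\fl$ has nonzero centre. By Lemma \ref{lem:bound}, $K\in\pD^{\geq0}$ and $\pH^0K$ is supported at the origin. Its stalk is therefore $\HH^0(i_0^!K)$.

Let $\mathcal N_H$ be the variety of commuting nilpotent pairs. Stratify $[\mathcal N_H/H]$ by the orbit of the first element $e$. The stratum is the quotient of the nilpotent cone of $\fh^e$ by $H^e$. It is irreducible of dimension $-\operatorname{rk}H^e$; compare \cite{Pre}. So $\HH^{\mathrm{BM}}_0([\mathcal N_H/H])$ has the basis in the statement.

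Let $i\colon\mathsf Z\to t_0\cT_U\B H\git H$ denote the closed subset of the good moduli space where $x_1$ and $x_2$ are nilpotent. Put $K'_H=i^!K$. By \eqref{eq:dimred} and base change,
\begin{equation}\label{eq:bm}
\HH^k(\mathsf Z,K'_H)\cong\HH^{\mathrm{BM}}_{-k}([\mathcal N_H/H]).
\end{equation}
We claim that the stalks of $K'_H$ away from the origin lie in degrees at least $2$. Granting this, the long exact sequence for the origin and its complement gives $\HH^0(i_0^!K)\cong\HH^0(\mathsf Z,K'_H)$. With \eqref{eq:bm}, this proves the proposition.

For the claim we may assume that $H$ is connected, as in Lemma \ref{lem:bound}. Consider a point $(0,0,y)$ with $y\neq0$ semisimple, and let $L$ be the Levi subgroup centralising $y$. For $x_3\in\fl$ with semisimple part near $y$, the operator $\operatorname{ad}x_3$ is invertible on $\fh/\fl$. This forces $x_1,x_2\in\fl$. So $\cT_U\B L\to\cT_U\B H$ identifies saturated analytic neighbourhoods of $(0,0,y)$. It preserves d-critical structures by Section \ref{sec:aksz}.

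Translation of $x_3$ by $y$ preserves the function $(x_3,[x_1,x_2])$ on $\fl^3$. Since $L$ is connected, orientations are locally unique, as in the proof of Lemma \ref{lem:bound}. So the stalk of $K'_H$ at $(0,0,y)$ is the stalk of $K'_L$ at the origin.

Scaling $x_3$ by positive reals preserves $K'_L$ and contracts its support to the origin. The stalk is therefore the global cohomology, which is $\HH^{\mathrm{BM}}_{-*}([\mathcal N_L/L])$ by \eqref{eq:bm}. The centre of $L$ has positive dimension, so $\dim[\mathcal N_L/L]\leq-1$. This proves the claim.
\end{proof}

\subsection{Abelian threefolds and abelian surfaces}
Let $\mathsf G$ be connected and semisimple, with Lie algebra $\mathfrak g$, and take $T=1$. The Killing form makes $\B\mathsf G$ a $2$-shifted symplectic stack. It makes $[\mathfrak g/\mathsf G]=\T[-1]\B\mathsf G$ a $1$-shifted symplectic stack.

Homogeneous vector bundles are exactly the semistable ones with vanishing rational Chern classes, by \cite[Theorem 2]{Sim}. So for $d=3$, the stack $\cL_A\B\mathsf G$ parametrises semistable $\mathsf G$-bundles with vanishing rational Chern classes. For $d=2$, the stack $\cL_A[\mathfrak g/\mathsf G]$ parametrises such bundles together with a section of the adjoint bundle. It is open in $\T^*[-1]\Bun_{\mathsf G}(A)$. All torsion characteristic classes are allowed.

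\begin{thm}\label{thm:threefold}
\leavevmode
\begin{enumerate}
\item Let $d=3$. The stack $\cL_A\B\mathsf G$ has an orientation with trivial underlying line bundle. For any such orientation, the BPS sheaf has finite support and its cohomology has a basis indexed by $\mathsf D_6(\mathsf G)$.
\item Let $d=2$, and orient $\cL_A[\mathfrak g/\mathsf G]$ by $\det\mathbb L_{\Bun_{\mathsf G}(A)}$. The BPS sheaf has finite support and its cohomology has a basis indexed by $\mathsf D_4(\mathsf G)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d=3$ and $N=\dim\mathfrak g$. The canonical bundle is the pullback, under $P\mapsto\operatorname{ad}P$, of $\det\mathrm R\Gamma(A,-)$ on the reduced stack of homogeneous bundles of rank $N$. Consider a closed point $\bigoplus_\lambda V_\lambda\otimes L_\lambda$ of that stack. Its stabiliser acts on the determinant line by $\det(V_0)^{1-3+3-1}=1$. So the line bundle descends to the good moduli space $\Sym^NA^\vee$ by \cite[Theorem 10.3]{Alp}.

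The descended bundle is trivial on the cycles not containing $0$, where the cohomology vanishes. The complement has codimension $3$ in a normal variety. Hence the canonical bundle is trivial, and an orientation as in (1) exists.

In both cases, the fixed stacks in Theorem \ref{thm:main}(4) are indexed by conjugacy classes of commuting tuples $(s_1,\dots,s_{2d})$ of finite order in $\mathsf G$. Let $H$ be the centraliser of such a tuple. The fixed stack is $\B H$ for $d=3$ and $[\fh/H]$ for $d=2$. In either case the additive model is the stack of Proposition \ref{prop:triples}.

Both fixed stacks have the homotopy type of $\B H$. So $\ell_\rho$ is determined by a character of $H$, namely the ratio of the characters of the two orientations at the origin. The canonical orientation of the additive model has character $\det(\fh)^{1-2+1}=1$. The orientation in (2) has the same character, and the one in (1) has trivial character by assumption. Hence $\ell_\rho$ is trivial.

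Proposition \ref{prop:triples} now gives one basis vector for each $H$-orbit of nilpotent elements $e\in\fh$ with $\operatorname{rk}H^e=0$. Summing over the tuples gives $\mathsf D_{2d}(\mathsf G)$.
\end{proof}

For $\SL_n$ the elements $s_i$ must be central and $e$ must be regular, so the dimension is $n^{2d}$. For $\Sp_{2n}$ the $s_i$ must square to $1$, and $H$ is a product of $2^{2d}$ symplectic groups. The relevant nilpotent orbits of $\Sp_{2m}$ correspond to partitions of $m$ into distinct parts. On an abelian threefold we obtain
\[
\sum_{n\geq0}\dim\HH^*(\BPS_{\cL_A\B\Sp_{2n}})\,t^n=\prod_{k\geq1}(1+t^k)^{64}.
\]

\end{document}
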